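\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{paralist}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ce}{\textsc{Code Equivalence}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Testing Equivalence and Mutual Duality of Linear Codes\\
with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two biconnected planar graphs can be embedded as duals of each other
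  exactly if the cycle space of one is equivalent, as a binary code, to
  the cut space of the other. We study the underlying problem \ce on
  arbitrary minor-closed classes of linear codes over a finite field.
  Our main result is a deterministic quasipolynomial-time algorithm for
  every such class that omits at least one code defined over the prime
  field. In particular, isomorphism, mutual duality and self-duality can
  be tested in quasipolynomial time in every proper minor-closed class
  of binary or ternary matroids. This extends Babai's theorem from
  graphs to all these classes. Over a prime field, the only minor-closed
  class not covered is the class of all codes.

  The result follows from an algorithm for arbitrary codes of length~$n$
  that runs in time $\exp((\beta\log n)^{O(1)})$, where $\beta$ bounds
  the product of rate and minimum distance over all minors. Thus \ce can
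  be hard only on codes that have a minor with good error-correcting
  parameters. We do not use the structure theorem for matroid minors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\F$ be a finite field and let $\Omega$ be a set of $n$ coordinates.
A \emph{code} is a linear subspace $C$ of $\F^\Omega$, and its
\emph{dual} $C^\perp$ is its orthogonal complement. Two codes are
\emph{permutation equivalent} if a permutation of the coordinates turns
one into the other, and \emph{monomially equivalent} if this is possible
when the coordinates may also be multiplied by nonzero scalars. A
\emph{minor} of a code is obtained by puncturing and shortening it.
These notions generalize those for graphs. The cycle space and the cut
space of a graph are dual binary codes, and deleting or contracting an
edge yields a minor of both.

The problem \ce asks whether two codes, given by generator matrices, are
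equivalent. Applied to $C^\perp$ and $D$, it asks whether $C$ and $D$
are mutually dual. Angelini, Bl\"asius and Rutter~\cite{abr} studied the
question whether a planar graph $G_1$ has an embedding whose dual is
isomorphic to a given graph $G_2$, and they answered it in linear time
for biconnected graphs. By Whitney's theorems~\cite{whitney32,whitney33},
the answer for such graphs is positive if and only if the cycle space of
$G_1$ is equivalent to the cut space of $G_2$. Their algorithm is
therefore an equivalence test for the codes of planar graphs. (They also
prove NP-completeness in the presence of cutvertices. This hardness
comes from the way blocks are attached and nested, which the code does
not record.)

We ask how much of planarity such a test needs. For graph isomorphism,
efficient algorithms have been extended from planar graphs~\cite{hw} to
graphs with an excluded minor~\cite{ponomarenko}, and in quasipolynomial
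time to all graphs~\cite{babai}. For codes we show that any excluded
minor over the prime field suffices. More precisely, let $\F$ have
characteristic $p$, and let $\mathcal C$ be a minor-closed class of
codes over $\F$ that omits some code with a generator matrix over
$\F_p$. Then permutation and monomial equivalence on $\mathcal C$ can be
decided deterministically in time $\exp((\log n)^{O(1)})$, and all
equivalences can be computed (Theorem~\ref{thm:main}). Examples are the
cycle and cut spaces of all graphs, the codes of regular matroids, and
the codes generated by matrices with at most two nonzero entries per
column, together with their duals and bounded-rank perturbations.

Neither the hypothesis nor the running time can be improved much without
progress on a basic problem. A class that violates the hypothesis
contains all instances of permutation equivalence over $\F_p$. On the
other hand, equivalence of the cut spaces of graphs is already as hard
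as graph isomorphism~\cite{rs}.

The general problem has been studied intensively, in part because its
presumed hardness is used in post-quantum signature schemes;
see~\cite{survey} for a survey. Petrank and Roth~\cite{pr} reduced graph
isomorphism to it. Babai gave a $(2+o(1))^n$-time algorithm~\cite{bcgq},
and Bennett et al.~\cite{bennett} obtained randomized time
$2^{n/2+o(n)}$ over a fixed field. The closest result to ours is due to
Rao and Sarma~\cite{rs}. They reduce isomorphism of graphic matroids to
graph isomorphism and solve the planar case in polynomial time. Bardet,
Otmani and Saeed-Taha~\cite{bos} reduce permutation equivalence to graph
isomorphism when $C\cap C^\perp=\{0\}$, but excluding a minor does not
bound the dimension of $C\cap C^\perp$. We are not aware of an earlier
subexponential algorithm that applies to every proper minor-closed class
of binary codes.

Our algorithm follows the group-theoretic framework of Luks~\cite{luks}
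and uses Babai's algorithm for string isomorphism as a subroutine. The
difficulty is that a code, unlike a string, is not determined by its
restrictions to small sets of coordinates. We deal with this in two
steps. First, putting together solutions on the orbits of a group turns
out to be an instance of string isomorphism. Second, for the large
alternating groups that obstruct Luks's recursion, we describe two
families of tests. Either one of the tests reduces the group, or the
code has a minor on most of the coordinates that is a direct sum of
small codes.

The second step needs a bound on the minimum distance of minors. Nelson
and van Zwam~\cite{nvz} showed that our classes are not asymptotically
good. Their argument gives logarithmic distance for highly connected
members of constant rate, and it relies on the structure theorem
announced by Geelen, Gerards and Whittle~\cite{ggw}. We need such a
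bound for all members and all rates, so we include a direct proof.

\paragraph{Outline.}
Section~\ref{sec:distance} bounds the minimum distance of codes with an
excluded minor. In Section~\ref{sec:blocks} we use this bound to list
the smallest sets of blocks that support a nontrivial word of a
partitioned code. Section~\ref{sec:groups} contains the reductions to
string isomorphism, and Section~\ref{sec:giants} treats large
alternating groups. The algorithm and its consequences are given in
Section~\ref{sec:algorithm}.

\section{Minors and Minimum Distance}
\label{sec:distance}

Throughout, $\F$ is a fixed field with $q$ elements and characteristic
$p$. The \emph{support} $\supp(v)$ of a word $v$ is the set of its
nonzero coordinates, and its \emph{weight} is $|\supp(v)|$. The
\emph{distance} $d(C)$ of a nonzero code is the least weight of a
nonzero word. For $X\subseteq\Omega$ we write
\[
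  C|X=\{v|_X : v\in C\}
  \qquad\text{and}\qquad
  C[X]=\{v|_X : v\in C,\ \supp(v)\subseteq X\}
\]
for the \emph{punctured} and the \emph{shortened} code on $X$. When
convenient, we regard $C[X]$ as a subcode of $C$. The \emph{minors} of
$C$ are the codes $C[Z]|X$ with $X\subseteq Z\subseteq\Omega$, up to
renaming and scaling coordinates. A minor of a minor is again a minor.
An \emph{information set} of $C$ is a set $X$ for which the restriction
map $C\to\F^X$ is bijective. We define
\[
  \beta(C)=\max\Bigl\{\frac{d(N)\cdot\dim N}{\operatorname{length}(N)}
  : N \text{ is a nonzero minor of } C\Bigr\},
\]
with $\beta(C)=0$ for the zero code. Passing to a minor does not
increase $\beta$.

Let $M(C)$ be the matroid of the columns of a generator matrix of $C$.
Minors of $C$ correspond to minors of $M(C)$, and
$M(C^\perp)=M(C)^*$; see~\cite{oxley} for matroid terminology. Let
$\cE_h$ be the class of codes whose matroid has no minor isomorphic to
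the projective geometry $\PG(h-1,p)$. Every minor-closed class that
omits a code with a generator matrix over $\F_p$ is contained in some
$\cE_h$. Indeed, for large $h$ the omitted code is a minor of the code
generated by the standard matrix of $\PG(h-1,p)$, and for $h\ge3$ this
matrix is the only representation of $\PG(h-1,p)$ over $\F$ up to
equivalence.

The growth rate theorem of Geelen, Kung and Whittle~\cite{gkw} implies
the following. A minor-closed class of matroids contains all simple
matroids of rank~$2$, or contains all matroids representable over some
finite field, or its simple members of rank $r$ have $O(r^2)$ elements.
Consider the $\F$-representable matroids that exclude $\PG(h-1,p)$, or
those that exclude its dual. The first alternative fails because $\F$ is
finite. The second fails because the field would have characteristic
$p$, and both excluded matroids are representable over $\F_p$. Hence
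there is a constant $c=c(\F,h)$ with the following property.
\begin{compactitem}
\item[(G)] For $C\in\cE_h$, every simple rank-$r$ minor of $M(C)$ or of
  $M(C)^*$ has at most $cr^2$ elements.
\end{compactitem}
All constants in this section depend only on $\F$ and $h$. We first
apply (G) to a parity-check matrix. Davies et al.~\cite{dhkmu} use
growth rates in a similar way to find two close columns.

\begin{lemma}
  \label{lem:dimension}
  There is a constant $c_1$ such that every nonzero code $C\in\cE_h$ of
  length at most $\lambda\, d(C)$ has dimension at most $c_1\lambda^3$.
\end{lemma}
\begin{proof}
  Let $k=\dim C$ and $d=d(C)$. If $d\le3$, then $k\le3\lambda$. Assume
  $d\ge4$ and take a parity-check matrix $(I\mid A)$, where $A$ has $k$
  columns and at most $\lambda d$ rows. For distinct columns $a,a'$ of
  $A$ and $\gamma\in\F$, both $a$ and $a-\gamma a'$ have at least
  $d-2\ge d/2$ nonzero entries, as otherwise $C$ would have a nonzero
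  word of weight less than $d$. There are at most $qk^2$ such vectors.

  Choose $z=\lceil2\lambda\ln(qk^2)\rceil+1$ rows independently and
  uniformly at random. Each of these vectors vanishes on all chosen rows
  with probability at most $e^{-z/(2\lambda)}<1/(qk^2)$. For some
  choice, the columns of $A$ restricted to the chosen rows are therefore
  nonzero and pairwise non-parallel. They represent a simple minor of
  $M(C)^*$ of rank at most $z$, so $k\le cz^2$ by (G). Since
  $z=O(\lambda k^{1/6})$, we obtain $k=O(\lambda^3)$.
\end{proof}

Next we apply (G) to a generator matrix. We use the familiar passage
from a set system to its dual~\cite{assouad}. A family of sets
\emph{shatters} $X$ if every subset of $X$ is the intersection of $X$
with a member of the family.

\begin{lemma}
  \label{lem:count}
  There is a constant $\delta$ such that, for every nonzero code
  $C\in\cE_h$ of length $n$, the words of weight at most $2d(C)$ have at
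  most $(n+1)^\delta$ different supports.
\end{lemma}
\begin{proof}
  Suppose these supports shatter a set of size $2^u$, where $u\ge1$.
  Name its elements $x_I$ for $I\subseteq\{1,\dots,u\}$. For each
  $i\le u$ choose a word $v_i$ of weight at most $2d(C)$ that is nonzero
  at $x_I$ if and only if $i\in I$. Let $Z$ be the union of the supports
  of $v_1,\dots,v_u$. The code $C[Z]$ has length at most $2u\,d(C)$ and
  distance at least $d(C)$. By Lemma~\ref{lem:dimension} its dimension
  is at most $c_1(2u)^3$.

  The words $v_i$ belong to $C[Z]$. They show that the columns $x_I$
  with $I\neq\emptyset$ of a generator matrix of $C[Z]$ are nonzero and
  pairwise non-parallel. Thus (G) gives $2^u-1\le c\,c_1^2(2u)^6$, and
  $u$ is bounded by a constant. Hence all shattered sets have size at
  most some constant $\delta$, and the Sauer--Shelah
  lemma~\cite{sauer} yields the claim.
\end{proof}

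\begin{theorem}
  \label{thm:distance}
  Every code $C\in\cE_h$ of length $n$ satisfies
  $\beta(C)=O(\log(n+1))$.
\end{theorem}
\begin{proof}
  As $\cE_h$ is minor-closed, it suffices to bound $dk/n$ for a nonzero
  code $C\in\cE_h$ of dimension $k$ and distance $d$. Let
  $L=12(\delta+3)\ln(n+1)$ and $i_0=\lceil2nL/d\rceil$. We show that
  $k\le i_0$, which gives $dk/n\le3L$. We may assume $i_0<n$.

  Remove the coordinates one by one in a uniformly random order, and let
  $A_i$ be the set that remains when $i$ coordinates are left. Write
  $w_i(v)=|\supp(v)\cap A_i|$ and $\theta_i=di/(2n)$. Note that
  $\theta_i\ge L\ge2$ for $i\ge i_0$. Call $i$ \emph{good} if
  $w_i(v)\ge\theta_i$ for all nonzero $v\in C$. If $i_0$ is good, then
  restriction to $A_{i_0}$ is injective on $C$, and $k\le i_0$ follows.

  Suppose $i_0$ is not good. Let $j\ge i_0$ be the largest index that is
  not good, and let $v\ne0$ satisfy $w_j(v)<\theta_j$. Let $i\ge j$ be
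  the largest index with $w_i(v)\le2\theta_i$. If $i=n$, then
  $w_i(v)\ge d=2\theta_i$. Otherwise
  $w_i(v)\ge w_{i+1}(v)-1>2\theta_i-1\ge\frac32\theta_i$. In both cases
  $i>j$, so $i$ is good. Thus, for some $i_0\le j<i\le n$, the following
  event occurs:
  \[
    i \text{ is good, and some } v\in C \text{ has }
    \tfrac32\theta_i\le w_i(v)\le2\theta_i \text{ and } w_j(v)<\theta_j.
  \]
  Fix $i$ and $j$, and condition on a set $A_i$ for which $i$ is good.
  The code $C|A_i$ has distance at least $\theta_i$. By
  Lemma~\ref{lem:count}, at most $(n+1)^\delta$ sets $\supp(v)\cap A_i$
  have size between $\frac32\theta_i$ and $2\theta_i$. The size of the
  intersection of such a set with $A_j$ is hypergeometric with mean at
  least $\frac32\theta_j$. By the Chernoff bound, which holds for
  sampling without replacement~\cite{hoeffding}, it is less than
  $\theta_j$ with probability at most
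  $e^{-\theta_j/12}\le(n+1)^{-\delta-3}$. Summing over these sets and
  over the at most $n^2$ pairs $(i,j)$ gives a probability less than
  $1$. Hence $i_0$ is good for some order.
\end{proof}

\section{Codes with a Partition into Blocks}
\label{sec:blocks}

From now on $\beta\ge1$ denotes an integer with $\beta(C)\le\beta$ for
the codes $C$ under consideration. Their length is at most $n$, and
$\ell=\lceil\log_2(n+1)\rceil$.

Let $\cP$ be a partition of the coordinates of $C$ into \emph{blocks}.
The \emph{block support} of a word is the set of blocks on which it is
not identically zero, and its \emph{block weight} is the number of these
blocks. A word of $C$ is \emph{mixed} if it does not belong to
$\bigoplus_{Y\in\cP}C[Y]$, and $C$ \emph{splits} over $\cP$ if it has no
mixed word. Let $\cF(C,\cP)$ be the family of block supports of the
mixed words of minimum block weight. It is empty exactly if $C$ splits,
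and its definition involves no choices.

To compute $\cF(C,\cP)$, choose an information set $I_Y$ of $C[Y]$ for
every block $Y$. Let $C^\circ$ be the subcode of words that vanish on
all the sets $I_Y$. Every $v\in C$ has a unique expression
$v=v^\circ+\sum_Y v_Y$ with $v^\circ\in C^\circ$ and $v_Y\in C[Y]$, and
$v$ is mixed if and only if $v^\circ\ne0$. If $v$ vanishes on $Y$, then
$v_Y=0$, and so $v^\circ$ vanishes on $Y$. Consequently $\cF(C,\cP)$
consists of the block supports of the nonzero words of $C^\circ$ of
minimum block weight.

\begin{lemma}
  \label{lem:light}
  Let $N=C[Z]$ be a nonzero subcode, and let $\mathcal Q\subseteq\cP$ be
  such that no nonzero word of $N$ vanishes on all blocks of
  $\mathcal Q$. Then the block support of some nonzero word of $N$
  contains at most
  $\beta\sum_{Y\in\mathcal Q}\dim(N|Y)/\dim N$ blocks of $\mathcal Q$.
\end{lemma}
\begin{proof}
  Choose an information set of $N|Y$ for each $Y\in\mathcal Q$, and let
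  $X\subseteq Z$ be their union. A word of $N$ vanishes on $Y$ if and
  only if it vanishes on $X\cap Y$. Thus the minor $N|X$ has dimension
  $\dim N$, and it has a nonzero word of weight at most
  $\beta|X|/\dim N$. The corresponding word of $N$ is as required.
\end{proof}

The next lemma is a deterministic version, for blocks, of the
contraction method of Karger and Stein~\cite{ks}. For circuits of
regular matroids, counting and enumeration results appear
in~\cite{gv,ccz}; the latter paper also relates girth to nullity. Our
proof distributes the blocks by the greedy rule known from submodular
allocation~\cite{lln}.

\begin{lemma}
  \label{lem:list}
  The family $\cF(C,\cP)$ has at most $2^{8\beta\ell^2}$ members and can
  be computed in time $2^{O(\beta\ell^2)}$.
\end{lemma}
\begin{proof}
  Let $\eps=1/(8\beta)$. For every guess $w\in\{1,\dots,n\}$ of the
  minimum block weight of $C^\circ$, we build a search tree with root
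  $C^\circ$. Each node is a nonzero subcode $N$, consisting of the words
  of $C^\circ$ that vanish on certain blocks.

  Consider a node $N$ of dimension $k$. For a set $B$ of blocks let
  $\rho(B)=\dim(N|\bigcup B)$. This function is monotone and submodular.
  Call a block $Y$ \emph{heavy} if $\rho(\{Y\})\ge\eps k$ and
  \emph{light} otherwise. Let $H$ be the set of heavy blocks, and record
  $H$ as a candidate. If $u=w-|H|$ is positive, create $u+1$ empty bins.
  A bin $B$ is \emph{open} while $\rho(B)<\eps k$ and \emph{closed}
  afterwards. As long as there is an open bin, take the next light block
  and put it into an open bin whose value of $\rho$ it increases most.
  Every bin ends with $\rho(B)<2\eps k$. For each set $B$ that is a
  closed bin or consists of one heavy block, the words of $N$ that
  vanish on $B$ form a child of $N$, unless they form the zero code.

  A node has at most $n+1$ children, each of dimension at most
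  $(1-\eps)k$. Hence the depth is at most $8\beta\ln n$. Over all
  guesses there are at most
  $(n+1)^{8\beta\ln n+2}\le2^{8\beta\ell^2}$ candidates. We output the
  smallest candidates that support a nonzero word of $C^\circ$. It
  remains to show that every member of $\cF(C,\cP)$ is a candidate.

  Let $w$ be the correct guess, and let $v\in C^\circ$ have block
  support $U$ with $|U|=w$. We claim that at every node $N$ containing
  $v$, either $U=H$ or $v$ belongs to a child. As the tree is finite,
  this proves the lemma. The claim is clear if $U$ misses a heavy block
  or if $U=H$. Otherwise $U$ consists of $H$ and $u\ge1$ light blocks.
  Then $U$ misses one of the $u+1$ bins, so it suffices to show that all
  bins end up closed.

  Suppose that a bin $B$ is open at the end. Then all light blocks have
  been placed. Let $N'$ consist of the words of $N$ that vanish on $B$,
  so $\dim N'>(1-\eps)k$. For a light block $Y$ we have
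  $\dim(N'|Y)=\rho(B\cup\{Y\})-\rho(B)$. By submodularity and the greedy
  rule, this is at most the increase of $\rho$ that $Y$ caused when it
  was placed. Therefore
  \[
    \sum_{Y\text{ light}}\dim(N'|Y)<2\eps k(u+1)\le4\eps ku .
  \]
  Since $|H|<w$, no nonzero word of $N'$ vanishes on all light blocks.
  By Lemma~\ref{lem:light}, some nonzero word of $N'$ uses at most
  $4\beta\eps u/(1-\eps)<u$ light blocks. Its block weight is less than
  $u+|H|=w$, a contradiction.
\end{proof}

If every mixed word uses many blocks, then a few blocks suffice to
remove all mixed words.

\begin{lemma}
  \label{lem:dense}
  Suppose that every mixed word of $C$ has block weight at least
  $|\cP|/2$. Then one can compute in polynomial time a set $\cB$ of at
  most $3\beta\ell$ blocks such that the words of $C$ vanishing on $\cB$
  form a code that splits over $\cP\setminus\cB$.
\end{lemma}
\begin{proof}
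  Start with $N=C^\circ$. While $N$ is nonzero, Lemma~\ref{lem:light}
  with $\mathcal Q=\cP$ gives
  $|\cP|/2\le\beta\sum_Y\dim(N|Y)/\dim N$. Hence some block $Y$
  satisfies $\dim(N|Y)\ge\dim N/(2\beta)$. Add $Y$ to $\cB$ and replace
  $N$ by its subcode of words that vanish on $Y$. After at most
  $2\beta\ln n+1\le3\beta\ell$ steps we have $N=\{0\}$. If $v\in C$
  vanishes on $\cB$, then so does $v^\circ$. Thus $v^\circ=0$, and $v$
  is a sum of words of the codes $C[Y]$ with $Y\notin\cB$.
\end{proof}

\section{Permutation Groups and String Isomorphism}
\label{sec:groups}

Groups act on the right and are given by generators. Orbits, minimal
block systems, pointwise stabilizers, kernels and preimages can be
computed in polynomial time, and a transversal of a subgroup can be
listed in time polynomial in the degree and the index~\cite{seress}. A
permutation $g$ of $\Omega$ acts on words by $v^g(x^g)=v(x)$. For
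$\Gamma\le\Sym(\Omega)$ and codes $C,D$ on $\Omega$, let
\[
  \Iso_\Gamma(C,D)=\{g\in\Gamma : C^g=D\}.
\]
This set is empty or a right coset of $\Iso_\Gamma(C,C)$. We represent
it by generators of that group and one further element. A search in a
coset $\Gamma\sigma$ reduces to a search in a group, because
$\Iso_{\Gamma\sigma}(C,D)=\Iso_\Gamma(C,D^{\sigma^{-1}})\sigma$. We call
this replacement of $D$ a \emph{shift}. An \emph{instance of length $n$}
is a triple $(\Gamma,C,D)$ with $|\Omega|=n$.

Babai~\cite{babai} (see also~\cite{helfgott}) proved that two problems
for permutation groups on $\nu$ points can be solved deterministically
in time $\exp((\log\nu)^{O(1)})$. \emph{String isomorphism} asks for the
coset of elements of a given group that map one coloring of the points
to another. \emph{Coset intersection} asks for the intersection of two
cosets. The first problem also handles set families. Suppose $\Gamma$
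acts on a set $\Xi$, and we are given two families of $z$ subsets of
$\Xi$ each. The elements of $\Gamma$ that map one family to the other
are found by letting $\Gamma\times\Sym(z)$ act on the entries of the
incidence matrices.

We now show that codes can be processed orbit by orbit. Luks and
Miyazaki~\cite{lm} compute stabilizers of subspaces for groups with
restricted composition factors. We need no such restriction, since the
step that joins two orbits is an instance of string isomorphism for a
larger group.

\begin{lemma}
  \label{lem:glue}
  Let $X_1,\dots,X_r$ be a partition of $\Omega$ into $\Gamma$-invariant
  sets, and let $Z_i=X_1\cup\dots\cup X_i$. Then $\Iso_\Gamma(C,D)$ can
  be computed in quasipolynomial time by solving at most one instance on
  each $X_i$. This instance consists of a subgroup of the restriction of
  $\Gamma$ to $X_i$, the code $C[Z_i]|X_i$, and an image of $D[Z_i]|X_i$
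  under an element of $\Gamma$.
\end{lemma}
\begin{proof}
  For $i=1,\dots,r$ we compute the coset of all $g\in\Gamma$ with
  $C[Z_i]^g=D[Z_i]$, and we stop if it is empty. Such an element maps
  $C[Z_{i-1}]$ to $D[Z_{i-1}]$ and $C[Z_i]|X_i$ to $D[Z_i]|X_i$. The
  first condition is known from the previous round, and the second is
  imposed by solving the instance on $X_i$. For $i=1$ this is all that
  is needed. For $i>1$, after shifting, we have a group
  $\Gamma'\le\Gamma$ that preserves the two codes
  \[
    K=C[Z_{i-1}]=D[Z_{i-1}]
    \qquad\text{and}\qquad
    P=C[Z_i]|X_i=D[Z_i]|X_i .
  \]
  Write $X=Z_{i-1}$ and $Y=X_i$. By linear algebra we find a matrix
  $A\in\F^{X\times Y}$ with
  \[
    C[Z_i]=\{(Av+v',\,v) : v\in P,\ v'\in K\},
  \]
  and a corresponding matrix $B$ for $D[Z_i]$. The group $\Gamma'$ acts
  on matrices by $A^g(x^g,y^g)=A(x,y)$, and it preserves the space
  $\Lambda=\{E\in\F^{X\times Y} : EP\subseteq K\}$. For $g\in\Gamma'$,
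  the code $C[Z_i]^g$ is described by $K$, $P$ and $A^g$. Hence
  $C[Z_i]^g=D[Z_i]$ if and only if $A^g+E=B$ for some $E\in\Lambda$.

  Let the semidirect product $\Lambda\rtimes\Gamma'$ act on $\Omega$
  through $\Gamma'$, and on $X\times Y\times\F$ by
  \[
    (x,y,a)\longmapsto\bigl(x^g,\,y^g,\,a+E(x^g,y^g)\bigr).
  \]
  This permutation maps the set $\{(x,y,A(x,y))\}$ to the corresponding
  set for $A^g+E$. We solve string isomorphism for the two sets defined
  by $A$ and $B$, on at most $n+qn^2$ points. The restriction of the
  result to $\Omega$ is the required coset.
\end{proof}

\begin{lemma}
  \label{lem:windows}
  Let $\cW$ be a nonempty $\Gamma$-invariant family of nonempty subsets
  of $\Omega$. The set
  \[
    \{g\in\Gamma : C[W]^g=D[W^g]\text{ for all }W\in\cW\}
  \]
  is empty or a coset. It can be computed in time quasipolynomial in
  $n|\cW|$ by solving at most $2|\cW|^2$ instances, each formed by
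  minors of $C$ or $D$ and of length at most $\max_{W\in\cW}|W|$.
\end{lemma}
\begin{proof}
  For $W,W'\in\cW$ let $J_D(W,W')$ be the set of bijections $W\to W'$
  that are restrictions of elements of $\Gamma$ and map $C[W]$ to
  $D[W']$. Define $J_C(W,W')$ in the same way with $C$ in place of $D$.
  The action of $\Gamma$ on $\cW$ yields the stabilizer of $W$ and, if
  there is one, an element that maps $W$ to $W'$. After a shift, each of
  these sets is thus obtained from one instance on $W$.

  Let $\Xi=\{(W,x) : W\in\cW,\ x\in W\}$. Let $J_D$ be the set of
  permutations of $\Xi$ that map each fiber $\{W\}\times W$ onto some
  fiber $\{W'\}\times W'$ by a member of $J_D(W,W')$. Define $J_C$
  likewise. Then $J_C$ is a group. It is generated by the groups
  $J_C(W,W)$ together with, for each pair $W\ne W'$ with
  $J_C(W,W')\neq\emptyset$, one element that exchanges the two fibers.
  The set $J_D$ is empty or a right coset of $J_C$. We find an element
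  of it, if there is one, from a perfect matching in the bipartite graph
  of pairs with $J_D(W,W')\ne\emptyset$. The required set consists of
  the elements of $\Gamma$ whose action on $\Xi$ lies in $J_D$, and
  coset intersection computes it.
\end{proof}

\section{Large Alternating Quotients}
\label{sec:giants}

Lemma~\ref{lem:glue} makes progress whenever the group has an
intransitive subgroup of small index. In this section we identify the
remaining case and describe the codes that arise in it. Let $n\ge2$, and
set
\[
  t=\ell(\ell+8),\qquad f=8\beta\ell^2,\qquad s=t+f,\qquad
  \mu=8s\ell .
\]
We write $[m]=\{1,\dots,m\}$. For $A\subseteq[m]$, the group $\Alt(A)$
consists of the even permutations of $[m]$ that fix all points outside
$A$. The following lemma is standard in this framework;
compare~\cite{babai,helfgott}.

\begin{lemma}
  \label{lem:cameron}
  Given a transitive group $\Gamma\le\Sym(\Omega)$, one can compute in
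  polynomial time a normal subgroup $\Gamma_0$ of index at most
  $2^{2\mu\ell^2}$ such that one of the following holds.
  \begin{compactenum}[(i)]
  \item All orbits of $\Gamma_0$ have size at most $n/2$.
  \item $\Gamma_0$ is transitive, and one also obtains an epimorphism
    $\varphi\colon\Gamma_0\to\Alt([m])$ with $\mu\le m\le n$ that maps
    every point stabilizer onto a proper subgroup.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Let $G$ be the primitive group induced by $\Gamma$ on a minimal block
  system with $b\ge2$ blocks. If $|G|\le2^{2\mu\ell^2}$, the kernel of
  this action satisfies (i). Otherwise we use Mar\'oti's
  form~\cite{maroti} of Cameron's classification~\cite{cameron}. A
  primitive group $G$ of degree $b$ has order less than
  $b^{1+\log_2b}$, or is one of four Mathieu groups, or satisfies
  $\Alt([m])^r\le G\le\Sym([m])\wr\Sym([r])$ and acts on $r$-tuples of
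  $k$-subsets of $[m]$, where $1\le k\le m/2$. By the size of $G$ we are
  in the last case. Here $r\le\ell$ and $m\le n$, and
  $|G|\le(m!)^r\,r!$ forces $m\ge\mu$. The socle $\Alt([m])^r$ and the
  natural action of its factors can be computed in polynomial
  time~\cite{bls}.

  Let $\Gamma_0$ be the preimage of the socle. Its index is at most
  $2^rr!$. If it is intransitive, then (i) holds, as the orbits of a
  normal subgroup of $\Gamma$ have equal size. Otherwise let $\varphi$
  be the projection to the first factor. A point stabilizer fixes a
  block, so its image fixes a $k$-subset of $[m]$.
\end{proof}

For the rest of this section we assume that (ii) holds. We use two
further results on permutation groups. The first is a consequence of the
Jordan--Liebeck theorem~\cite[Theorem~5.2A]{dm}. The second is Babai's
Unaffected Stabilizer Theorem~\cite{babai}.
\begin{compactitem}
\item[(J)] Let $a\ge1$ be an integer and $|V|\ge4a+10$. If
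  $G\le\Alt(V)$ has index at most $2^a$, then there is a unique
  $G$-invariant set $\Delta\subseteq V$ with $|\Delta|\le a$ and
  $\Alt(V\setminus\Delta)\le G$.
\item[(U)] Let $G\le\Sym(\Omega)$, and let $\psi\colon G\to\Alt(A)$ be
  onto, where $|A|>\max\{8,2+\log_2n\}$. Call $x\in\Omega$
  \emph{unaffected} if $\psi(G_x)=\Alt(A)$. Then $\psi$ maps the
  pointwise stabilizer of all unaffected points onto $\Alt(A)$.
\end{compactitem}

For $x\in\Omega$, the image of the stabilizer of $x$ has index at most
$n\le2^\ell$ in $\Alt([m])$. Let $S(x)\subseteq[m]$ be the set that (J)
assigns to this image. It is the complement of the largest orbit, so it
is easy to compute, and $S(x^g)=S(x)^{\varphi(g)}$. By (ii), all the
sets $S(x)$ have the same size $j$, and $1\le j\le\ell$. For a
$j$-subset $S$ and an arbitrary subset $T$ of $[m]$, define
\[
  Y_S=\{x\in\Omega : S(x)=S\}
  \qquad\text{and}\qquad
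  W(T)=\{x\in\Omega : S(x)\cap T\ne\emptyset\}.
\]
The group $\Gamma_0$ permutes the sets $Y_S$ transitively. Therefore
\begin{equation}
  \label{eq:sizes}
  |Y_S|\le n/m
  \qquad\text{and}\qquad
  |W(T)|\le n\,|T|\,\ell/m .
\end{equation}

\begin{lemma}
  \label{lem:lift}
  Let $A\subseteq[m]$ with $|A|\ge\ell+9$, and let $\pi\in\Alt(A)$. Then
  some $g\in\Gamma_0$ with $\varphi(g)=\pi$ fixes every point outside
  $W(A)$.
\end{lemma}
\begin{proof}
  Apply (U) to $G=\varphi^{-1}(\Alt(A))$. If $x\notin W(A)$, then the
  image of the stabilizer of $x$ in $\Gamma_0$ contains
  $\Alt([m]\setminus S(x))\ge\Alt(A)$. Hence $x$ is unaffected.
\end{proof}

Fix disjoint sets $T_0,T_1\subseteq[m]$ of size $t$, and let
\[
  V=[m]\setminus(T_0\cup T_1),\qquad
  Z=\Omega\setminus W(T_0),\qquad
  R=Z\setminus W(T_1).
\]
The sets $Y_S$ with $S\subseteq V$ form a partition $\cP$ of $R$. We
call $C[Z]|R$ the \emph{generic minor} of $C$. The next lemma shows that
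the generic minor of an invariant code splits. It is reminiscent of
Nagpal's shift theorem for FI-modules~\cite{nagpal}, which we do not
use.

\begin{lemma}
  \label{lem:invariant}
  If $L\le\F^\Omega$ is $\Gamma_0$-invariant, then $L[Z]|R$ splits over
  $\cP$.
\end{lemma}
\begin{proof}
  Let $v\in L$ vanish on $W(T_0)$, and let
  $S=\{a_1,\dots,a_j\}\subseteq V$. We need a word of $L$ that agrees
  with $v$ on $Y_S$ and vanishes on $W(T_0)$ and on $R\setminus Y_S$.

  Choose disjoint sets $A_1,\dots,A_j$, where $A_i$ consists of $a_i$
  and $\ell+8$ points of $T_0$. Let $\pi_i\in\Alt(A_i)$ move $a_i$, and
  let $g_i$ be the element that Lemma~\ref{lem:lift} provides for $A_i$
  and $\pi_i$. Define words of $L$ by
  \[
    v_0=v,\qquad v_i=v_{i-1}-v_{i-1}^{\,g_i}\quad(1\le i\le j).
  \]
  The element $g_i$ fixes all points outside $W(A_i)$, and it preserves
  $W(A_{i'})$ for $i'\ne i$. By induction, $v_i$ is supported in
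  $W(A_1)\cap\dots\cap W(A_i)$. A $j$-set that meets all of
  $A_1,\dots,A_j$ lies in their union. Thus every $x\in\supp(v_j)$
  satisfies $S(x)\subseteq S\cup T_0$.

  Expanding the recursion gives
  $v_j=\sum_{I\subseteq[j]}(-1)^{|I|}v^{g_I}$, where $g_I$ is the
  product of the $g_i$ with $i\in I$ in increasing order. For
  $I\neq\emptyset$, the permutation $\varphi(g_I)^{-1}$ sends a point of
  $S$ into $T_0$. Hence $g_I^{-1}$ maps $Y_S$ into $W(T_0)$, and
  $v^{g_I}$ vanishes on $Y_S$. So $v_j$ agrees with $v$ on $Y_S$.

  Finally, take $\pi\in\Alt(T_0\cup T_1)$ with $T_0^\pi=T_1$, and let
  $g$ be the element given by Lemma~\ref{lem:lift}. It fixes $Y_S$
  pointwise. The word $v_j^{\,g}$ therefore agrees with $v$ on $Y_S$,
  and every $x$ in its support satisfies $S(x)\subseteq S\cup T_1$. Such
  a point lies outside $W(T_0)$, and it lies in $R$ only if $S(x)=S$.
\end{proof}

We cannot check directly whether a large part of $C$ can be made
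invariant. The following theorem shows that two conditions, which we can
enforce, are enough to obtain a splitting minor.

\begin{theorem}
  \label{thm:split}
  Let $C$ be a code on $\Omega$ with $\beta(C)\le\beta$ and generic
  minor $N=C[Z]|R$. Assume that
  \begin{compactenum}[(I)]
  \item $C[W(T)]^g=C[W(T)^g]$ for all $g\in\Gamma_0$ and all
    $T\subseteq[m]$ of size $s$; and
  \item $\cF(N,\cP)$ is invariant under all $g\in\Gamma_0$ with
    $\varphi(g)\in\Alt(V)$.
  \end{compactenum}
  Then one can compute in polynomial time a set $\cB\subseteq\cP$ of at
  most $3\beta\ell$ blocks such that $N[R\setminus\bigcup\cB]$ splits
  over $\cP\setminus\cB$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:dense} it suffices to show that every
  $U\in\cF(N,\cP)$ contains at least half of the blocks. We identify the
  block $Y_S$ with $S$, so that $U$ is a set of $j$-subsets of $V$. By
  (II) and Lemma~\ref{lem:list}, the orbit of $U$ under $\Alt(V)$ has at
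  most $2^f$ members. We have $|V|\ge6s\ell\ge4f+10$. By (J), there is a
  set $\Delta\subseteq V$ with $|\Delta|\le f$ such that $U$ is
  invariant under $\Alt(V\setminus\Delta)$.

  Suppose that every member of $U$ meets $\Delta$. Take a mixed word of
  $N$ with block support $U$, and extend it to a word $v\in C$ that
  vanishes on $W(T_0)$. Then $v$ is supported in $W(T_1\cup\Delta)$, and
  $|T_1\cup\Delta|\le s$. Hence $v$ belongs to the subcode
  \[
    L=\sum_{|T|=s}C[W(T)]
  \]
  of $C$, which is $\Gamma_0$-invariant by (I). By
  Lemma~\ref{lem:invariant}, the word $v|_R$ is a sum of words of
  $L[Z]|R\subseteq N$ that are each supported in one block. So it is not
  mixed, a contradiction.

  Thus $U$ contains a $j$-subset of $V\setminus\Delta$. Since
  $\Alt(V\setminus\Delta)$ is transitive on these subsets, $U$ contains
  all of them. The fraction of $j$-subsets of $V$ that meet $\Delta$ is
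  at most $fj/|V|\le1/6$, which concludes the proof.
\end{proof}

\section{Solving \ce}
\label{sec:algorithm}

We now combine the previous sections. The algorithm tries to enforce
conditions (I) and (II) of Theorem~\ref{thm:split} by reducing the
group. A reduction does not branch, so it can be repeated often.
Branching occurs only when the length is halved.

\begin{theorem}
  \label{thm:beta}
  Given $\Gamma\le\Sym(\Omega)$, codes $C,D$ on $\Omega$ and an integer
  $\beta\ge\max\{1,\beta(C),\beta(D)\}$, one can compute
  $\Iso_\Gamma(C,D)$ deterministically in time
  $\exp((\beta\log n)^{O(1)})$.
\end{theorem}
\begin{proof}
  Call a quantity \emph{moderate} if it is at most
  $\exp((\beta\ell)^{O(1)})$. All codes in recursive calls are minors of
  $C$ or $D$, so the bound $\beta$ remains valid. An instance of
  length~$1$ is trivial. For $n\ge2$ we proceed as follows.

  \smallskip\noindent\emph{Step 1: intransitive groups.}
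  If $\Gamma$ is intransitive, apply Lemma~\ref{lem:glue} to its orbits,
  solve the resulting instances recursively, and return.

  \smallskip\noindent\emph{Step 2: small orbits.}
  Compute $\Gamma_0$ by Lemma~\ref{lem:cameron}. In case (i), go through
  the right cosets of $\Gamma_0$. For each of them, shift and apply
  Lemma~\ref{lem:glue} to the orbits of $\Gamma_0$. Return the union of
  the results. This takes moderately many calls of length at most $n/2$.
  In case (ii), continue with the notation of Section~\ref{sec:giants}.

  \smallskip\noindent\emph{Step 3: enforcing (I).}
  Let $\cW=\{W(T)^g : T\subseteq[m],\ |T|=s,\ g\in\Gamma\}$. This family
  has at most $|\Gamma:\Gamma_0|\,n^s$ members, each of size at most
  $n/2$ by~\eqref{eq:sizes}. Compute the set of
  Lemma~\ref{lem:windows} for $\cW$. It contains $\Iso_\Gamma(C,D)$. If
  it is empty, return the empty set. If it is a coset of a proper
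  subgroup of $\Gamma$, shift and restart at Step~1 with this subgroup.
  Otherwise it equals $\Gamma$. It then contains the identity, so
  $C[W]=D[W]$ for all $W\in\cW$, and (I) holds.

  \smallskip\noindent\emph{Step 4: enforcing (II).}
  Let $\mathcal T$ be the $\Gamma$-orbit of the triple $(Z,R,\cP)$. It
  has at most $|\Gamma:\Gamma_0|\,n^{2t}$ members. Let $\Xi$ be the set
  of pairs $(\tau,Y)$, where $\tau=(Z',R',\cP')\in\mathcal T$ and
  $Y\in\cP'$. Define the following family of subsets of $\Xi$:
  \[
    \mathcal H_C=\bigl\{\{\tau\}\times U :
    \tau=(Z',R',\cP')\in\mathcal T,\
    U\in\cF(C[Z']|R',\cP')\bigr\}.
  \]
  By Lemma~\ref{lem:list}, we can compute $\mathcal H_C$ and
  $\mathcal H_D$ in moderate time. The definition gives
  $\mathcal H_{C^g}=(\mathcal H_C)^g$ for $g\in\Gamma$. Hence the set of
  all $g\in\Gamma$ with $(\mathcal H_C)^g=\mathcal H_D$ contains
  $\Iso_\Gamma(C,D)$. We compute this set by string isomorphism. As in
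  Step~3, we return or restart unless it equals $\Gamma$. If it does,
  then $\mathcal H_C$ is $\Gamma$-invariant. Every $g\in\Gamma_0$ with
  $\varphi(g)\in\Alt(V)$ fixes the triple $(Z,R,\cP)$, so (II) holds.

  \smallskip\noindent\emph{Step 5: splitting.}
  Compute the set $\cB$ of Theorem~\ref{thm:split}, and let
  \[
    X_1=Z\setminus R,\qquad
    X_2=R\setminus\textstyle\bigcup\cB,\qquad
    X_3=W(T_0)\cup\textstyle\bigcup\cB .
  \]
  These sets partition $\Omega$. By~\eqref{eq:sizes}, both $X_1$ and
  $X_3$ have size at most $n(t\ell+3\beta\ell)/m\le n/2$. Let $\Gamma_1$
  be the subgroup of $\Gamma_0$ whose image under $\varphi$ fixes every
  point of $T_0$, of $T_1$, and of each $S$ with $Y_S\in\cB$. Its index
  in $\Gamma$ is moderate. It preserves $X_1$, $X_2$ and $X_3$, and it
  permutes the blocks in $\cP\setminus\cB$.

  For each right coset of $\Gamma_1$ in $\Gamma$, shift and apply
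  Lemma~\ref{lem:glue} to $X_1,X_2,X_3$. The instances on $X_1$ and
  $X_3$ are solved recursively. In the instance on $X_2$, the first code
  is
  \[
    C[X_1\cup X_2]|X_2=(C[Z]|R)[X_2],
  \]
  which splits over $\cP\setminus\cB$ by Theorem~\ref{thm:split}. If the
  second code does not split, this instance has no solution. If it does,
  a group element maps the first code to the second if and only if it
  does so block by block. Lemma~\ref{lem:windows} with
  $\cW=\cP\setminus\cB$ then solves the instance by calls of length at
  most $n/m$. Return the union of the results over all cosets.

  \smallskip
  Every restart keeps all solutions, and Steps~1, 2 and~5 compute all of
  them, so the algorithm is correct. A restart at least halves the order
  of the group, so there are at most $n^2$ restarts. All instances of
  string isomorphism and coset intersection have moderate size and are
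  therefore solved in moderate time. Among the recursive calls, at most
  one has length greater than $n/2$. It arises in Step~1 and has length
  at most $n-1$. Hence the maximum running time $T(n)$ on instances of
  length at most $n$ satisfies
  \[
    T(n)\le T(n-1)+Q\cdot T(\lfloor n/2\rfloor)
  \]
  for a moderate $Q$ that is nondecreasing in $n$. It follows that
  $T(n)\le nQ\cdot T(\lfloor n/2\rfloor)$, and thus
  $T(n)\le(nQ)^{O(\ell)}$, which is moderate.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\F$ be a finite field of characteristic $p$, and let $\mathcal C$
  be a minor-closed class of codes over $\F$ that omits some code with a
  generator matrix over $\F_p$. Given two codes in $\mathcal C$ of
  length $n$, the cosets of their permutation equivalences and of their
  monomial equivalences can be computed deterministically in time
  $\exp((\log n)^{O(1)})$.
\end{theorem}
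\begin{proof}
  We have $\mathcal C\subseteq\cE_h$ for some $h$. For permutation
  equivalence, apply Theorem~\ref{thm:beta} with $\Gamma=\Sym(\Omega)$
  and the bound $\beta=O(\log n)$ of Theorem~\ref{thm:distance}.

  For monomial equivalence we use the usual expansion of a code. For
  $v\in\F^\Omega$, define the word $\hat v$ on $\Omega\times\F^\times$
  by $\hat v(x,\lambda)=\lambda v(x)$, and let
  $\hat C=\{\hat v : v\in C\}$. The matroid of $\hat C$ arises from
  $M(C)$ by adding parallel elements and loops, so $\hat C\in\cE_h$. Let
  $\Gamma$ consist of all permutations
  $(x,\lambda)\mapsto(x^g,\lambda a_x)$ with $g\in\Sym(\Omega)$ and
  $a_x\in\F^\times$. Such a permutation maps $\hat v$ to $\hat u$, where
  $u(x^g)=a_x^{-1}v(x)$. Thus $\Iso_\Gamma(\hat C,\hat D)$ is the set of
  monomial equivalences from $C$ to $D$, and Theorem~\ref{thm:beta}
  computes it.
\end{proof}

The dual of $\PG(h-1,p)$ is a minor of $\PG(h'-1,p)$ for some $h'\ge h$.
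Hence $\cE_{h'}$ contains the codes of $\cE_h$ together with their
duals, and Theorem~\ref{thm:main} also applies to the pair $C^\perp,D$.

\begin{corollary}
  \label{cor:duality}
  For codes $C$ and $D$ in a class as in Theorem~\ref{thm:main}, one can
  decide in quasipolynomial time whether $C^\perp$ is equivalent to $D$,
  and in particular whether $C$ is equivalent to its dual.
\end{corollary}

Over $\F_2$ and $\F_3$, a matroid determines its representation up to
row operations and column scaling~\cite{oxley}. Over these fields,
isomorphism of matroids is therefore monomial equivalence of codes.

\begin{corollary}
  \label{cor:matroids}
  In every proper minor-closed class of binary matroids, and in every
  proper minor-closed class of ternary matroids, isomorphism, mutual
  duality and self-duality of matroids given by matrices can be decided
  in quasipolynomial time. Automorphism groups can be computed within
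  the same bound.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

Mutual duality of biconnected planar graphs is an equivalence problem
for one particular minor-closed class of codes. We have shown that this
problem can be solved in quasipolynomial time for every minor-closed
class that omits a code over the prime field. The algorithm needs only
that no minor has a large product of rate and distance. It does not help
with random codes of constant rate, for which this product is linear in
the length.

Three questions remain open. First, is there a polynomial-time algorithm
for every class that omits both a graphic and a cographic matroid? This
would extend the results for planar graphs~\cite{abr,rs} in the way
Ponomarenko's theorem extends planar graph isomorphism. Second, do the
problems of Theorem~\ref{thm:main} reduce to graph isomorphism in
polynomial time? Third, over fields with more than three elements a
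matroid can have inequivalent representations. For these fields our
algorithm compares the given representations, and we do not know whether
isomorphism of the underlying matroids can be tested within the same
time bound.

\end{document}
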